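\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BBW}{\mathbb{W}}
\newcommand{\BBS}{\mathbb{S}}
\newcommand{\mfB}{\mathfrak{B}}
\newcommand{\mfC}{\mathfrak{C}}
\newcommand{\MD}{\mathcal{D}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\MT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mrd}{\mathop{}\!\mathrm{d}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Deterministic homogenization under optimal smoothness assumptions for fast-slow systems}
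\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chevyrev, Friz, Korepanov, Melbourne and Zhang proved that the slow variable in
$$X_{k+1}=X_k+n^{-1}a_n(X_k,Y_k)+n^{-1/2}b_n(X_k,Y_k)\;,\quad Y_{k+1}=T_nY_k$$
converges to an It\^o diffusion in $\R^d$ if the fast dynamics satisfies an iterated invariance principle and iterated moment bounds of order $q>1$, and $b_n$ has more than $2+d/q$ derivatives.
We determine how many derivatives these hypotheses require.
More than $1+d/q$ suffice. If the fast space is doubling and the hypotheses cover all mean zero H\"older observables, more than $1+d/\max\{q,2\}$ suffice.
Below two derivatives, a well-posedness condition on the limiting equation has to be added.

Both thresholds are sharp for every $d$ and $q$. At the threshold itself, homogenization fails for a single uniquely ergodic homeomorphism of a Cantor set.
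\end{abstract}

\section{Introduction}

This article is about the smoothness needed for homogenization of the deterministic fast-slow system
\begin{equation}\label{eq:FS}
X^{(n)}_{k+1}=X^{(n)}_k+n^{-1}a_n(X^{(n)}_k,Y^{(n)}_k)+n^{-1/2}b_n(X^{(n)}_k,Y^{(n)}_k)\;,\quad Y^{(n)}_{k+1}=T_nY^{(n)}_k\;.
\end{equation}
The slow variable lives in $\R^d$ and starts at a given point $\xi_n$. The fast variable lives in a metric space $\Lambda$ and starts with law $\lambda_n$.
Homogenization means that $x_n(t)=X^{(n)}_{\floor{nt}}$ converges in law, in the uniform topology on $[0,1]$, to the solution of a stochastic differential equation (SDE). We write this as $x_n\to_{\lambda_n}X$.

Following work on additive and exact noise~\cite{MS11,GM13}, Kelly and Melbourne~\cite{KM16,KM17} used rough paths to reduce homogenization to two properties of the fast dynamics: an iterated weak invariance principle, and bounds on Birkhoff sums in $L^{2q}$ and on iterated sums in $L^q$. See also~\cite{BC17}.
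Chevyrev, Friz, Korepanov, Melbourne and Zhang~\cite[Thm.~2.17]{CFKMZ} reached the range $q>1$ for the general system~\eqref{eq:FS}. They require $b_n$ to be $C^\alpha$ in the slow variable with
\[
\alpha>2+d/q\;.
\]
Their theorem is the one applied in~\cite{KKM22,FV23}, and we know of no later reduction of this exponent under the same hypotheses.
For products $b(x,y)=h(x)v(y)$ the dimension plays no role~\cite{KM16}, so one might hope to remove it altogether.

We make three contributions.
First, Theorem~\ref{thm:main} proves homogenization for $\alpha>1+d/q$, a gain of a full derivative. It also asks only for equicontinuity of $a_n$, in place of $C^{1+}$ bounds.

Second, in most applications $\Lambda$ is a doubling space, such as a subset of $\R^m$ or a compact manifold, and the hypotheses are known for all mean zero H\"older observables.
In that case we show that $\alpha>1+d/\max\{q,2\}$ suffices. For $q$ near $1$ this halves the number of derivatives in~\cite{CFKMZ}. The extra gain comes from Grothendieck's inequality.

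Third, Theorem~\ref{thm:counter} shows that homogenization can fail at each of these two thresholds. Hence the dependence on the dimension cannot be removed.
Together the theorems determine exactly the values of $\alpha$ for which the convergence in~\cite[Thm.~2.17]{CFKMZ} holds (Corollary~\ref{cor:exact}).

At this smoothness the continuity of the rough path solution map is not available. We use an a priori estimate for the slow variable, and then compare it with the stochastic flow of the limiting SDE.
Both steps go back to Davie~\cite[Secs.~3--4]{Davie}, who proved path-by-path uniqueness for It\^o equations with $C^{1+}$ coefficients and finite-dimensional noise. Comparison with a H\"older flow is used in~\cite{Shaposhnikov,DG24}.
As in~\cite{BC17}, we regard the second level of the driver as a vector field rather than a tensor.
The counterexample uses the classical fact that fast oscillations generate Lie brackets~\cite{SL91}. We concentrate such a bracket near a random point that travels with the slow variable.

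\subsection{Illustrative example}

Let $T_n$ be the intermittent map~\cite{LSV99} of $\Lambda=[0,1]$ given by $y\mapsto y(1+2^{\gamma_n}y^{\gamma_n})$ for $y\le\frac12$ and $y\mapsto2y-1$ for $y>\frac12$, where $\gamma_n\to\gamma\in(0,\frac12)$.
Take $\lambda_n$ to be Lebesgue measure or the absolutely continuous invariant probability measure $\mu_n$.
By~\cite{KKM22} and~\cite[Sec.~2.3]{CFKMZ}, the invariance principle and moment bounds hold for all H\"older observables of $\mu_n$-mean zero and all $q\in(1,\gamma^{-1}-1)$.
The smoothness required of $b_n$ therefore drops from
\[
\alpha>2+\frac{d\gamma}{1-\gamma}\qquad\text{to}\qquad \alpha>1+d\min\Big\{\frac12,\frac{\gamma}{1-\gamma}\Big\}\;,
\]
provided that the limiting drift is Lipschitz, or is H\"older with the limiting diffusion uniformly elliptic.
For example, if $d=1$ and the averaged drift is Lipschitz, then $\alpha=2$ is enough for every $\gamma<\frac12$.

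\bigskip
The results are stated in Section~\ref{sec:statement}.
Section~\ref{sec:apriori} contains the a priori estimates, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.
The counterexamples are in Section~\ref{sec:sharp}.

\section{Discrete-time fast-slow systems. Statement of the results}\label{sec:statement}

Fix $q\in(1,\infty)$, $\kappa\in(0,1)$ and $\alpha>1$.
Let $C^\kappa(\Lambda)$ be the space of bounded $\kappa$-H\"older functions, normed by the sum of the supremum norm and the H\"older seminorm. H\"older spaces on $\R^d$ also consist of bounded functions.
For $b:\R^d\times\Lambda\to\R^d$ we abbreviate $b(x,\cdot)$ to $b(x)$ and, as in~\cite{CFKMZ}, set
\[
|b|_{C^{\alpha,\kappa}}=\sum_{|k|\le\floor\alpha}\sup_x|D^kb(x)|_{C^\kappa}+\sum_{|k|=\floor\alpha}\sup_{x\ne x'}\frac{|D^kb(x)-D^kb(x')|_{C^\kappa}}{|x-x'|^{\alpha-\floor\alpha}}\;.
\]
We suppose that the maps $T_n$ are measurable, that $b_n\to b_\infty$ in $C^{\alpha,\kappa}$, and that $\xi_n\to\xi$.
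We drop the superscript $(n)$ and write $\|\cdot\|_p$ for $L^p$ norms of random variables.

\subsection{Homogenization}

\begin{assumption}\label{ass:a}
The functions $a_n$ are measurable and uniformly bounded, and the maps $x\mapsto a_n(x,y)$ have a modulus of continuity independent of $n$ and $y$.
There is $\bar a:\R^d\to\R^d$ such that $n^{-1}\sum_{k<\floor{nt}}a_n(x,Y_k)\to t\bar a(x)$ in probability for all $x\in\R^d$, $t\in[0,1]$.
\end{assumption}

For $v:\Lambda\to\R^m$, define
\[
W_{v,n}(t)=n^{-1/2}\sum_{0\le k<\floor{nt}}v(Y_k)\;,\qquad
\BBW_{v,n}(t)=n^{-1}\sum_{0\le k<l<\floor{nt}}v(Y_k)\otimes v(Y_l)\;.
\]

\begin{assumption}\label{ass:b}
For each $n\in\N\cup\{\infty\}$ there is a closed subspace $C_n^\kappa\subset C^\kappa(\Lambda)$ containing all the functions $b_n^i(x)$, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item There is $K>0$ such that, for all $0\le k\le l\le n$ and all $v,w$ in the unit ball of $C^\kappa_n$,
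\[
\Big\|\sum_{k\le i<l}v(Y_i)\Big\|_{2q}\le K(l-k)^{1/2}\;,\qquad
\Big\|\sum_{k\le i<j<l}v(Y_i)w(Y_j)\Big\|_{q}\le K(l-k)\;.
\]
\item There are bounded bilinear forms $\mfB,\mfC$ on $C^\kappa_\infty$ with the following property. Whenever $v_n\in(C_n^\kappa)^m$ converges in $C^\kappa$ to $v\in(C_\infty^\kappa)^m$, the finite-dimensional distributions of $(W_{v_n,n},\BBW_{v_n,n})$ converge to those of $(W,\BBW)$. Here $W$ is a possibly degenerate Brownian motion with covariance $\mfC(v^i,v^j)$, and $\BBW^{ij}(t)=\int_0^tW^i\mrd W^j+\mfB(v^i,v^j)t$.
\end{enumerate}
\end{assumption}

\begin{rem}\label{rem:compare}
Assumptions~2.11 and~2.12 of~\cite{CFKMZ} imply these assumptions, by~\cite[Props.~2.14 and~2.15]{CFKMZ}. Our $\mfB$ is the form called $\mfB_2$ there.
Conversely, suppose that $a_n=0$, that the other data do not depend on $n$, and that $\lambda_n=\mu$ is invariant. Then our assumptions imply theirs, with $\mfB_1(v,w)=\int vw\mrd\mu$.
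\end{rem}

Define
\[
\Sigma^{ij}(x)=\mfC(b^i_\infty(x),b^j_\infty(x))\;,\qquad
\Gamma^i(x)=\sum_{k=1}^d\mfB(b^k_\infty(x),\partial_kb^i_\infty(x))\;,\qquad \tilde a=\bar a+\Gamma\;.
\]
The limiting SDE is the same as in~\cite{CFKMZ}:
\begin{equation}\label{eq:SDE}
\mrd X=\tilde a(X)\mrd t+\Sigma(X)^{1/2}\mrd B\;,\qquad X(0)=\xi\;.
\end{equation}

\begin{defi}
We speak of the \emph{doubling case} if $\Lambda$ is a doubling metric space and each $C_n^\kappa$ equals $\{v\in C^\kappa(\Lambda):\int v\mrd\mu_n=0\}$ for some probability measure $\mu_n$.
Set $r=\max\{q,2\}$ in the doubling case, and $r=q$ otherwise.
\end{defi}

\begin{thm}\label{thm:main}
Suppose that Assumptions~\ref{ass:a} and~\ref{ass:b} hold and that $\alpha>1+d/r$. Suppose also that
\begin{enumerate}[label=(\alph*)]
\item $\tilde a$ is Lipschitz, or
\item $\tilde a$ is H\"older continuous and $\Sigma$ is uniformly positive definite.
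\end{enumerate}
Then~\eqref{eq:SDE} has a weak solution $X$, unique in law, and $x_n\to_{\lambda_n}X$.
\end{thm}

If $\alpha\ge2$ then $\Gamma$ is Lipschitz. So (a) holds whenever $\alpha\geq2$ and $\bar a$ is Lipschitz; in~\cite{CFKMZ} it is assumed that $\bar a\in C^{1+}$.
Note that $\alpha>2$ is automatic when $d\ge r$.
If the moment bounds hold for every finite $q$, then any $\alpha>1$ exceeds the threshold.

\subsection{Optimality}

\begin{thm}\label{thm:counter}
Let $d\ge1$, $q\in(1,\infty)$, $\kappa\in(0,1)$, and let $\alpha=1+d/q$ or $\alpha=1+d/\max\{q,2\}$.
There exist a Cantor set $\Lambda\subset\R$, a uniquely ergodic homeomorphism $T$ of $\Lambda$ with invariant probability measure $\mu$, a closed subspace $C_0^\kappa\subset C^\kappa(\Lambda)$ and $b\in C^{\alpha,\kappa}$ with the following properties.

For $T_n=T$, $\lambda_n=\mu$, $C^\kappa_n=C^\kappa_0$, $a_n=0$, $b_n=b$ and $\xi_n=0$, Assumptions~\ref{ass:a} and~\ref{ass:b} hold with $\tilde a=0$ and $\Sigma=0$. Thus the solution of~\eqref{eq:SDE} is $X\equiv0$. Nevertheless,
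\[
\mu\Big(\sup_{t\in[0,1]}|x_n(t)|\ge\tfrac16\Big)\ge\tfrac18\qquad\text{for infinitely many $n$}\;.
\]
If $\alpha=1+d/\max\{q,2\}$, then $C^\kappa_0$ consists of all functions in $C^\kappa(\Lambda)$ of $\mu$-mean zero.
\end{thm}

\begin{cor}\label{cor:exact}
Fix $d\geq1$, $q\in(1,\infty)$ and $\alpha>1$. Keep all hypotheses of~\cite[Thm.~2.17]{CFKMZ} except $\alpha>2+d/q$.
Then $x_n$ converges in law to a solution of~\eqref{eq:SDE} for every such system if and only if
\[
\alpha>1+d/q\quad\text{and}\quad\alpha\ge2\;.
\]
Within the doubling case, the same is true with $\max\{q,2\}$ in place of $q$.
\end{cor}

\begin{rem}
The optimality concerns these hypotheses. The system in Theorem~\ref{thm:counter} is not mixing and has zero diffusion matrix. We do not claim that the thresholds are optimal for a particular class of chaotic maps, or under the extra hypothesis (b).
For $1+d/r<\alpha<2$, we do not decide whether (a) and (b) can be replaced by uniqueness in law alone.
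\end{rem}

\section{A priori estimates}\label{sec:apriori}

In Sections~\ref{sec:apriori} and~\ref{sec:proof} we work under the hypotheses of Theorem~\ref{thm:main}.
Decreasing $\alpha$, we may assume that it is not an integer. Then $x\mapsto b_n^i(x)$ is a $C^\alpha$ map into $C^\kappa_n$, and in particular $\partial_kb_n^i(x)\in C_n^\kappa$.
Fix $\eta\in(0,1)$ such that
\[
\eta<\alpha-1-d/r\;,\qquad 2+\eta\le2q\;,\qquad\tilde a\in C^\eta\;.
\]
Since $\Gamma\in C^\eta$, also $\bar a\in C^\eta$.

In this section we assume in addition that $a_n$ and $b_n$ vanish for $x$ outside a fixed ball.
We use only Assumptions~\ref{ass:a} and~\ref{ass:b}(i), the bound on $|b_n|_{C^{\alpha,\kappa}}$, and $\bar a\in C^\eta$. All of these survive multiplication by a smooth cutoff in $x$.
Constants do not depend on $n$.

\begin{lem}\label{lem:max}
For every bounded linear map $S:C^\kappa_n\to L^q(\lambda_n)$ and all $v_1,\dots,v_N\in C_n^\kappa$,
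\[
\big\|\max_i|Sv_i|\big\|_q\le CN^{1/r}\|S\|\max_i|v_i|_{C^\kappa}\;.
\]
\end{lem}

\begin{proof}
If $r=q$, use $\max_i|Sv_i|^q\le\sum_i|Sv_i|^q$. It remains to treat the doubling case with $r=2$.

By Assouad's theorem~\cite{Assouad}, any power less than one of the metric on $\Lambda$ embeds bi-Lipschitz into some $\R^m$. So we may assume that $\Lambda\subset\R^m$, after replacing $\kappa$ by another exponent in $(0,1)$.
There is a bounded linear extension operator $C^\kappa(\Lambda)\to C^\kappa(\R^m)$~\cite[Ch.~VI]{Stein}, and $C^\kappa(\R^m)$ is isomorphic to $\ell^\infty$~\cite[Ch.~6]{Meyer}.
In the other direction, we can restrict to $\Lambda$ and subtract the $\mu_n$-mean.
This gives linear maps $P:C^\kappa_n\to\ell^\infty$ and $P':\ell^\infty\to C_n^\kappa$ with $P'P=\mathrm{id}$ and with norms bounded uniformly in $n$.

Krivine's form of Grothendieck's inequality~\cite[Thm.~1.f.14]{LT} says that every bounded operator $A$ between Banach lattices satisfies
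$\|(\sum_i|Au_i|^2)^{1/2}\|\le K_G\|A\|\,\|(\sum_i|u_i|^2)^{1/2}\|$.
Apply it to $A=SP':\ell^\infty\to L^q$ and $u_i=Pv_i$.
\end{proof}

For $I=[s,t]\subset[0,1]$, define the random vector fields
\begin{align*}
W_n(I)(x)&=n^{-1/2}\sum_{\floor{ns}\le k<\floor{nt}}b_n(x,Y_k)\;,\\
G_n(I)(x)&=n^{-1}\sum_{\floor{ns}\le k<l<\floor{nt}}Db_n(x,Y_l)\,b_n(x,Y_k)\;.
\end{align*}

\begin{lem}\label{lem:fields}
With $\tau=(\floor{nt}-\floor{ns})/n$, we have
\[
\big\|\,|W_n(I)|_{C^{1+\eta}}\big\|_{2q}\le C\tau^{1/2}\;,\qquad \big\|\,|G_n(I)|_{C^\eta}\big\|_q\le C\tau\;.
\]
\end{lem}

\begin{proof}
Take a compactly supported wavelet basis $(\varphi_\nu)$ on $\R^d$ of regularity greater than $\alpha$, normalized in $L^\infty$~\cite{Meyer}. Let $|\nu|\ge0$ denote the generation, with the scaling functions in generation $0$.
Let $f$ be a component of $b_n$ and $g$ a component of $Db_n$, and expand $f=\sum f_\nu\varphi_\nu$, $g=\sum g_\nu\varphi_\nu$.
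The coefficients are Bochner integrals in $C_n^\kappa$, and vanishing moments give
\[
|f_\nu|_{C^\kappa}\le C2^{-\alpha|\nu|}\;,\qquad|g_\nu|_{C^\kappa}\le C2^{-(\alpha-1)|\nu|}\;.
\]
In generation $j$ only $O(2^{jd})$ coefficients are nonzero, and the supports have bounded overlap.

Write $S(v)$ and $\BBS(v,w)$ for the normalized sum and iterated sum over $I$. By Assumption~\ref{ass:b}(i),
\[
\Big\|\,\Big|\sum_\nu S(f_\nu)\varphi_\nu\Big|_{C^{1+\eta}}\Big\|_{2q}
\le C\sum_j2^{j(1+\eta)}\big\|\max_{|\nu|=j}|S(f_\nu)|\big\|_{2q}
\le C\tau^{1/2}\sum_j2^{j(1+\eta-\alpha+d/(2q))}\;.
\]
The last series converges because $r\le2q$.

Each component of $G_n(I)$ is a sum of $d$ expressions $\sum_{\nu,\nu'}\BBS(f_\nu,g_{\nu'})\varphi_\nu\varphi_{\nu'}$.
Fix $j,j'$, and let $j_-$ and $j_+$ be the smaller and the larger of the two.
The terms with $|\nu|=j$, $|\nu'|=j'$ together have $C^\eta$ norm at most $C2^{\eta j_+}\max|\BBS(f_\nu,g_{\nu'})|$, where the maximum is over pairs with intersecting supports.

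Each wavelet of generation $j_-$ meets $O(2^{(j_+-j_-)d})$ wavelets of generation $j_+$.
With the coarser index fixed, apply Lemma~\ref{lem:max} to the other argument of $\BBS$. Then sum $q$-th powers over the coarser index.
Since $\alpha j+(\alpha-1)j'\ge\alpha j_-+(\alpha-1)j_+$, we get
\[
2^{\eta j_+}\big\|\max|\BBS(f_\nu,g_{\nu'})|\big\|_q\le C\tau\,2^{-j_-(\alpha+d/r-d/q)}\,2^{-j_+(\alpha-1-d/r-\eta)}\;.
\]
This is summable in $j,j'$, because $\alpha+d/r>2d/r\ge d/q$.
\end{proof}

We now show that $x_n$ nearly follows a second order scheme on a coarse grid. For $h=2^{-j}$, put $t_i=ih$, $I_i=[t_i,t_{i+1}]$, $z_i=x_n(t_i)$, and
\begin{equation}\label{eq:ei}
e_i=z_{i+1}-z_i-h\bar a(z_i)-W_n(I_i)(z_i)-G_n(I_i)(z_i)\;,\qquad 0\le i<2^j\;.
\end{equation}

\begin{lem}\label{lem:local}
There is $\beta\in(0,\eta/4)$ such that
\[
\lim_{j\to\infty}\limsup_{n\to\infty}\lambda_n\Big(\sum_i|e_i|+\max_i\sup_{t\in I_i}|x_n(t)-z_i|>h^\beta\Big)=0\;.
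\]
\end{lem}

\begin{proof}
Let $\MD_j$ be the set of dyadic intervals of length $2^{-j}$. We use only generations $j\le j_n$, where $j_n$ is the least integer with $2^{j_n}\ge n$.
An interval $I=[s,t]$ of such a generation contains at most $3n|I|$ steps of~\eqref{eq:FS}, and at most one if $I\in\MD_{j_n}$.
Write $W_I=W_n(I)$, $G_I=G_n(I)$ and
\begin{gather*}
A_I=n^{-1}\sum_{\floor{ns}\le k<\floor{nt}}a_n(X_k,Y_k)\;,\qquad
J_I=x_n(t)-x_n(s)-A_I-W_I(x_n(s))-G_I(x_n(s))\;,\\
\varrho_I=|I|^{1/2}+|W_I|_{C^{1+\eta}}+|G_I|_{C^\eta}^{1/2}\;,\qquad Q_I=\sum_{I'\subseteq I\text{ dyadic}}\varrho_{I'}^{2+\eta}\;.
\end{gather*}
Then $|A_I|\le C\varrho_I^2$, and $J_I=0$ for $I\in\MD_{j_n}$.

Let $M_j=\max_{I\in\MD_j}\varrho_I$ and $Q^j=\sum_{I\in\MD_j}Q_I$.
Lemma~\ref{lem:fields} gives $\|\varrho_I\|_{2q}\le C|I|^{1/2}$. Hence $\E M_j+\E Q^j\le C2^{-2\delta j}$, where $2\delta=\min\{\frac{q-1}{2q},\frac\eta2\}$. The event
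\[
\Omega_j=\Big\{\sum_{j\le l\le j_n}(M_l+Q^l)\le2^{-\delta j}\Big\}
\]
therefore has probability at least $1-C2^{-\delta j}$.

\emph{The remainders $J_I$.}
Let $I=[s,t]$ have halves $L=[s,u]$ and $R=[u,t]$. Put $x=x_n(s)$, $z=x_n(u)-x$ and $\varrho=\max\{\varrho_L,\varrho_R\}$.
From $G_I=G_L+G_R+(DW_R)W_L$ we obtain
\begin{align*}
J_I-J_L-J_R={}&\big[W_R(x+z)-W_R(x)-DW_R(x)z\big]+DW_R(x)\big[z-W_L(x)\big]\\
&+\big[G_R(x+z)-G_R(x)\big]\;.
\end{align*}
Here $z-W_L(x)=A_L+G_L(x)+J_L$. If $\varrho\le1$ and $|J_L|\le1$, it follows that
\begin{align*}
|J_I-J_L-J_R|&\le C\big[\varrho(\varrho+|J_L|)^{1+\eta}+\varrho(\varrho^2+|J_L|)+\varrho^2(\varrho+|J_L|)^\eta\big]\\
&\le C_1\big(\varrho^{2+\eta}+\varrho|J_L|\big)\;.
\end{align*}
Take $j$ so large that $2^{-\delta j}\max\{1,3C_1\}\le1$. On $\Omega_j$, downward induction on $l$ gives, for $I\in\MD_l$ and $j\le l\le j_n$,
\[
|J_I|\le C_1\big(Q_I-\varrho_I^{2+\eta}\big)\prod_{l<l'\le j_n}(1+C_1M_{l'})\le3C_1Q_I\le1\;.
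\]
In particular, $\sum_i|J_{I_i}|\le Ch^\delta$ on $\Omega_j$.

\emph{Oscillation.}
On $\Omega_j$, the increment of $x_n$ over $I\in\MD_l$, $l\ge j$, is at most $C(M_l+Q^l)$.
Every value of $x_n$ on $I_i$ is attained at an endpoint of a subinterval in $\MD_{j_n}$. That endpoint is joined to $t_i$ by at most one interval from each generation $l\ge j$. Hence
\begin{equation}\label{eq:osc}
\max_i\sup_{t\in I_i}|x_n(t)-z_i|\le Ch^\delta\qquad\text{on }\Omega_j\;.
\end{equation}

\emph{The drift.}
For fixed $j$, we claim that $A_{I_i}-\int_{I_i}\bar a(x_n(t))\mrd t\to0$ in probability.
Take $j'>j$, and in both terms replace $x_n$ on each interval of $\MD_{j'}$ by its value at the left endpoint.
By~\eqref{eq:osc} at level $j'$ and equicontinuity, the resulting error is small in probability for large $j'$, uniformly in $n\ge2^{j'}$.
After the replacement, the difference tends to zero as $n\to\infty$. This is because the convergence in Assumption~\ref{ass:a} is uniform in $x$, by equicontinuity and compact support. The claim follows.

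Finally, on $\Omega_j$ we have $\sum_i|\int_{I_i}\bar a(x_n(t))\mrd t-h\bar a(z_i)|\le Ch^{\eta\delta}$ by~\eqref{eq:osc}. The lemma holds with $\beta=\eta\delta/2$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We drop the assumption of compact support, and write $K_R=\{x\in\R^d:|x|\le R\}$.

The closed span of the functions $b^i_\infty(x)$ is separable and contains each $\partial_kb_\infty^i(x)$.
By Assumption~\ref{ass:b}(ii), $\mfC$ is symmetric and positive semi-definite on it.
So there is a bounded linear map $\iota$ from this span to $\ell^2$ with $\langle\iota v,\iota w\rangle=\mfC(v,w)$.
Let $\sigma(x):\ell^2\to\R^d$ have rows $\iota b^i_\infty(x)$. Then $\sigma$ is $C^{1+\eta}$ in Hilbert--Schmidt norm, and $\sigma\sigma^*=\Sigma$.
From now on $B=(B^1,B^2,\dots)$ is a sequence of independent Brownian motions, and we consider
\begin{equation}\label{eq:SDE2}
\mrd X=\tilde a(X)\mrd t+\sigma(X)\mrd B\;.
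\end{equation}
Solutions of~\eqref{eq:SDE2} starting at $\xi$ solve the martingale problem for~\eqref{eq:SDE}.

\begin{lem}\label{lem:flow}
Equation~\eqref{eq:SDE} has uniqueness in law. Equation~\eqref{eq:SDE2} has a unique strong solution $\Phi_{s,t}(x)$ starting from $x$ at time $s$. For every $m\ge2$ and $0\le s\le t\le1$,
\[
\|\Phi_{s,t}(x)-\Phi_{s,t}(x')\|_m\le C_m|x-x'|\;,\qquad\|\Phi_{s,t}(x)-x\|_m\le C_m(t-s)^{1/2}\;.
\]
\end{lem}

\begin{proof}
The map $A\mapsto(A^*A)^{1/2}$ is Lipschitz in Hilbert--Schmidt norm~\cite{AY81}, so $\Sigma^{1/2}$ is Lipschitz.
In case (a) the lemma is then standard.

In case (b) we use the Zvonkin transformation, as in~\cite{FGP}. Let $\mathcal L$ be the generator of~\eqref{eq:SDE}; it is uniformly elliptic with $C^\eta$ coefficients.
By Schauder theory~\cite[Ch.~4]{Krylov}, for large $\vartheta$ the equation $\vartheta u-\mathcal Lu=\tilde a$ has a solution $u\in C^{2+\eta}$ with $|Du|\le\frac12$.
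Then $\Psi=\mathrm{id}+u$ is a bi-Lipschitz $C^2$ diffeomorphism, and~\eqref{eq:SDE2} is equivalent to
\[
\mrd\Psi(X)=\vartheta u(X)\mrd t+D\Psi(X)\sigma(X)\mrd B\;.
\]
This is an equation for $\Psi(X)$ with bounded Lipschitz coefficients. The same holds with $\Sigma^{1/2}$ in place of $\sigma$.
\end{proof}

By Kolmogorov's criterion we may take $\Phi_{s,t}$ continuous in $x$. For fixed $s\le u\le t$, the flow property $\Phi_{s,t}=\Phi_{u,t}\circ\Phi_{s,u}$ then holds almost surely.
For $I=[s,t]$, take continuous versions of
\begin{align*}
W(I)(x)&=\sigma(x)(B_t-B_s)\;,\qquad
G(I)(x)=\int_s^tD\sigma(x)\big[W([s,u])(x)\big]\mrd B_u+|I|\,\Gamma(x)\;,\\
\mathcal R(I)(x)&=\Phi_{s,t}(x)-x-|I|\,\bar a(x)-W(I)(x)-G(I)(x)\;.
\end{align*}

\begin{lem}\label{lem:milstein}
Let $R>0$ and $\theta\in(0,1)$. With probability tending to one as $h=2^{-j}\to0$, both of the following hold:
\begin{enumerate}[label=(\roman*)]
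\item $\sum_i\sup_{K_R}|\mathcal R(I_i)|\le h^\beta$;
\item $|\Phi_{t_i,t_k}(x)-\Phi_{t_i,t_k}(x')|\le h^{\theta-1}|x-x'|^\theta$ for all $i\le k$ and $x,x'\in K_{R+4}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I=[s,t]$ have length $h$. Then
\begin{align*}
\mathcal R(I)(x)={}&\int_s^t\big(\tilde a(\Phi_{s,u}(x))-\tilde a(x)\big)\mrd u\\
&+\int_s^t\Big(\sigma(\Phi_{s,u}(x))-\sigma(x)-D\sigma(x)\big[W([s,u])(x)\big]\Big)\mrd B_u\;.
\end{align*}
Lemma~\ref{lem:flow} and Burkholder's inequality give $\|\Phi_{s,u}(x)-x-W([s,u])(x)\|_m\le C_mh$, and then
\[
\|\mathcal R(I)(x)\|_m\le C_mh^{1+\eta/2}\;,\qquad\|\mathcal R(I)(x)-\mathcal R(I)(x')\|_m\le C_m|x-x'|^\eta\qquad(x,x'\in K_R)\;.
\]
Interpolating, the last norm is at most $C_mh^{1+\eta/4}|x-x'|^{\eta'}$, with $\eta'>0$ independent of $m$.
Kolmogorov's criterion with $m>d/\eta'$ yields $\E\sup_{K_R}|\mathcal R(I)|\le Ch^{1+\eta/4}$. Since $\beta<\eta/4$, this proves (i).

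By Lemma~\ref{lem:flow} and Kolmogorov's criterion, the $\theta$-H\"older seminorm of $\Phi_{s,t}$ on $K_{R+4}$ has moments of all orders, bounded uniformly in $s,t$.
A union bound over the $O(h^{-2})$ pairs $(i,k)$ proves (ii).
\end{proof}

\begin{lem}\label{lem:conv}
Fix $h$ and $R$. As $n\to\infty$, the finite family $(W_n(I_i),G_n(I_i))_i$ converges in law to $(W(I_i),G(I_i))_i$, uniformly on $K_R$.
\end{lem}

\begin{proof}
Tightness follows from Lemma~\ref{lem:fields}, applied after a cutoff, and the Arzel\`a--Ascoli theorem.
Given finitely many points $x$, let $v_n$ list the corresponding functions $b_n^k(x)$ and $\partial_kb^i_n(x)$. Then $v_n\to v_\infty$ in $C^\kappa$.
The values of the fields at these points are polynomials in the values of $(W_{v_n,n},\BBW_{v_n,n})$ at the times $t_i$.
Assumption~\ref{ass:b}(ii) identifies their limit, because its Brownian motion can be realized with components $\langle\iota v_\infty^l,B\rangle$.
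\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X(t)=\Phi_{0,t}(\xi)$ and $\eps\in(0,1)$. Choose $R$ such that $\sup_t|X(t)|\le R-1$ with probability at least $1-\eps$.
Multiply $a_n$ and $b_n$ by a smooth cutoff equal to $1$ on $K_{R+1}$ and supported in $K_{R+2}$. Let $\hat x_n$ be the resulting slow process, and define $z_i$ and $e_i$ by~\eqref{eq:ei} for this process.
For large $n$, it stays in $K_{R+3}$.

Choose $\theta<1$ with $\beta\theta>2(1-\theta)$, and then take $h$ small.
By Lemma~\ref{lem:conv}, Skorokhod's representation theorem and the gluing lemma, we can couple $(x_n,\hat x_n,(W_n(I_i),G_n(I_i))_i)$ with $B$ so that the convergence in Lemma~\ref{lem:conv} holds in probability.
For large $n$ we have $|\xi_n-\xi|\le h^\beta$, and outside an event of probability at most $2\eps$ the following all hold:
\begin{itemize}
\item $\sup_t|X(t)|\le R-1$, and $X$ oscillates by at most $\eps$ on each $I_i$;
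\item $\sum_i|e_i|+\max_i\sup_{t\in I_i}|\hat x_n(t)-z_i|\le h^\beta$, by Lemma~\ref{lem:local};
\item the bounds (i) and (ii) of Lemma~\ref{lem:milstein};
\item $\sum_i\sup_{K_R}\big(|W_n(I_i)-W(I_i)|+|G_n(I_i)-G(I_i)|\big)\le h^\beta$.
\end{itemize}

Suppose that $z_0,\dots,z_{k-1}\in K_R$. The cutoff has no effect near these points, so the errors $\eps_i=|z_{i+1}-\Phi_{t_i,t_{i+1}}(z_i)|$ satisfy $\sum_{i<k}\eps_i\le3h^\beta$. By the flow property,
\[
z_k-X(t_k)=\Phi_{0,t_k}(\xi_n)-\Phi_{0,t_k}(\xi)+\sum_{i<k}\Big(\Phi_{t_{i+1},t_k}(z_{i+1})-\Phi_{t_{i+1},t_k}\big(\Phi_{t_i,t_{i+1}}(z_i)\big)\Big)\;.
\]
All the arguments lie in $K_{R+4}$. Lemma~\ref{lem:milstein}(ii) and H\"older's inequality give
\[
|z_k-X(t_k)|\le h^{\theta-1}\Big(|\xi_n-\xi|^\theta+\sum_{i<k}\eps_i^\theta\Big)\le4h^{\beta\theta-2(1-\theta)}\le\eps
\]
for $h$ small enough. In particular $z_k\in K_R$, so by induction the bound holds for every $k$.

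It follows that $\hat x_n$ stays in $K_{R+1}$, and hence equals $x_n$. Moreover $\sup_t|x_n(t)-X(t)|\le2\eps+h^\beta$.
Since $\eps$ and $h$ are arbitrarily small, $x_n\to_{\lambda_n}X$.
\end{proof}

\section{Failure of homogenization at the threshold}\label{sec:sharp}

Theorem~\ref{thm:counter} has two cases:
\[
\text{(I)}\quad\alpha=1+d/r\ \text{ with }r=\max\{q,2\}\;,\qquad\qquad\text{(II)}\quad\alpha=1+d/q\ \text{ with }q<2\;.
\]
We first build a control that has small moments but moves the slow variable by a fixed amount. We then encode a sequence of such controls in one dynamical system.

Let $\T^d=(\R/2\pi\Z)^d$ with normalized measure. Primes on exponents denote H\"older conjugates, and $e_1,\dots,e_d$ is now the standard basis of $\R^d$.

\subsection{A concentrated functional}

The following lemma expresses the failure of the Sobolev embedding at its endpoint.

\begin{lem}\label{lem:functional}
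For every $\eps>0$ there are real trigonometric polynomials $g$ and $\phi=(\phi_1,\dots,\phi_N)$, a subspace $E\subset\R^N$ containing $\phi(\T^d)$, and a continuous map $\psi:\T^d\to\R^N$, such that
\begin{enumerate}[label=(\alph*)]
\item $|\phi_i|_{C^\alpha}\le C$ with $C$ independent of $\eps$, and $\sum_i\phi_i^2$ is constant;
\item $\psi(\omega)\cdot\phi(x)=g(x-\omega)$ and $\partial_1g(0)=1$;
\item $\|\psi\cdot w\|_{L^q(\T^d)}\le\eps|w|_\infty$ for all $w\in E$.
\end{enumerate}
In case (I), $E=\R^N$.
\end{lem}

\begin{proof}
\emph{Case (I).}
Since $(\alpha-1)r=d$, the sequence $(k_1|k|^{-\alpha})_{k\in\Z^d\setminus\{0\}}$ is not in $\ell^r$.
By duality, there is a finitely supported real sequence $(\theta_k)$ with $\|\theta\|_{\ell^{r'}}\le\eps/2$ and $\sum_k\theta_kk_1|k|^{-\alpha}=1$.
For $k$ in its support, let $\phi$ have the two components $|k|^{-\alpha}\sin(k\cdot x)$ and $|k|^{-\alpha}\cos(k\cdot x)$. Let the corresponding components of $\psi(\omega)$ be $\theta_k\cos(k\cdot\omega)$ and $-\theta_k\sin(k\cdot\omega)$.
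Then (a) and (b) hold with $g(x)=\sum_k\theta_k|k|^{-\alpha}\sin(k\cdot x)$.
Part (c) follows from the Hausdorff--Young inequality, since $r\ge2$ and $r\ge q$.

\emph{Case (II).}
Let $\chi$ be smooth and supported in the unit ball, with $\chi(x)=x_1$ for $|x|\le\frac12$. Consider $g(x)=J^{-1}\sum_{j=1}^J2^{-j}\chi(2^jx)$ on $\T^d$, so that $\partial_1g(0)=1$.
The derivatives of order $k$ of $2^{-j}\chi(2^j\cdot)$ have $L^q$ norm $O(2^{-j(\alpha-k)})$.

If $\alpha\notin\N$, summing over $j$ shows that $x\mapsto g(x-\cdot)\in L^q$ has $C^\alpha$ norm $O(J^{-1})$.
If $\alpha\in\N$, then $\alpha\ge2$ and the derivatives of order $\alpha$ of the summands are supported on essentially disjoint annuli. The norm is then $O(J^{1/q-1})$.
Take $J$ large and approximate $g$ in $C^\infty$. For some $K$, we obtain $g$ in the space $\MT$ of trigonometric polynomials of degree at most $K$ in each variable, with
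\[
\partial_1g(0)=1\;,\qquad|g*f|_{C^\alpha}\le\tfrac\eps2\|f\|_{L^{q'}}\quad\text{for all }f\in L^{q'}(\T^d)\;.
\]

Let $\{\phi_i\}$ be a finite $\frac12$-net of the unit ball of $(\MT,|\cdot|_{C^\alpha})$ that is invariant under translations by $\frac{2\pi}{2K+1}\Z^d$.
Then $\sum_i\phi_i^2$ has degree at most $2K$ and the same invariance, so it is constant.
Every linear functional $m$ on $\MT$ satisfies $\|m\|\le2\max_i|m(\phi_i)|$. In particular the $\phi_i$ span $\MT$, and we can choose a continuous $\psi$ with $\sum_i\psi_i(\omega)\phi_i=g(\cdot-\omega)$.

Let $E=\{(m(\phi_i))_i:m\in\MT^*\}$. For $w=(m(\phi_i))_i$,
\[
\Big|\int f(\omega)\,\psi(\omega)\cdot w\mrd\omega\Big|=|m(g*f)|\le\eps\|f\|_{L^{q'}}|w|_\infty\;,
\]
which proves (c).
\end{proof}

\subsection{A control that follows the slow variable}

For a Lipschitz path $\zeta$ in $\R^N$ and $v,w\in\R^N$, write
\[
\zeta_v(s,t)=v\cdot(\zeta(t)-\zeta(s))\;,\qquad\zeta_{v,w}(s,t)=\int_s^t\zeta_v(s,u)\,w\cdot\mrd\zeta(u)\;.
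\]
Given a subspace $E$ and a random path on an interval $J$, let $[\zeta]_J$ be the least $\eps$ such that
\[
\|\zeta_v(s,t)\|_{2q}\le\eps(t-s)^{1/2}\;,\qquad\|\zeta_{v,w}(s,t)\|_q\le\eps^2(t-s)
\]
for all $s<t$ in $J$ and all $v,w\in E$ with $|v|_\infty,|w|_\infty\le1$.

Suppose that $J$ is cut at deterministic times into intervals $J_i$. Chen's identity $\zeta_{v,w}(s,t)=\zeta_{v,w}(s,u)+\zeta_{v,w}(u,t)+\zeta_v(s,u)\zeta_w(u,t)$ shows that
\begin{equation}\label{eq:concat}
[\zeta]_J\le C\sup_i[\zeta]_{J_i}
\end{equation}
with an absolute constant, if either there are at most four pieces, or $\zeta$ has zero increment over every piece.
In the second case, only the first and last pieces meeting $[s,t]$ contribute to $\zeta_v(s,t)$ or to a cross term.

\begin{lem}\label{lem:control}
For every $\eps>0$ there are smooth periodic vector fields $c_1,\dots,c_N$ on $\R^d$, a subspace $E\subset\R^N$, and a Lipschitz path $\zeta:\R\to\R^N$ with $\zeta(-t)=\zeta(t)$ and with an even integer period $L$, such that
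\begin{enumerate}[label=(\alph*)]
\item $|c_i|_{C^\alpha}\le\eps$, $\sum_i(Dc_i)c_i=0$, and $(c_i^k(x))_{i\le N}\in E$ for all $x$ and $k$;
\item $[\zeta(\mathsf u+\cdot)]_\R\le\eps$, where $\mathsf u$ is uniformly distributed on $\{0,\dots,L-1\}$;
\item for $u\in\{0,\dots,\frac L2-1\}$ and $s\in[u,u+\frac14]$, the solution of $\mrd x=\sum_ic_i(x)\mrd\zeta^i$, $x(s)=0$, satisfies $|x(u+\frac34)|\ge\frac15$.
\end{enumerate}
In case (I), $E=\R^N$.
\end{lem}

\begin{proof}
Replacing $(c,\zeta)$ by $(tc,\zeta/t)$ does not change the equation in (c). So it suffices to obtain $|c_i|_{C^\alpha}\le C$ in (a) and the bound $C\eps$ in (b), for $\eps<1$ and with $C$ independent of $\eps$.

Apply Lemma~\ref{lem:functional} with a sufficiently small parameter, and call its subspace $E_0\subset\R^{N_0}$.
Let $\omega$ be uniformly distributed on a sufficiently fine finite grid $\Omega\subset[0,\eps]^d$. By Lemma~\ref{lem:functional}(c) and the uniform continuity of $\psi$, we can arrange that
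\begin{equation}\label{eq:grid}
\|\psi(\omega+z)\cdot w\|_q\le\eps^2|w|_\infty\qquad\text{for all }z\in\R^d,\ w\in E_0\;.
\end{equation}
Take the vector fields $e_1,\dots,e_d,\phi_1e_1,\dots,\phi_{N_0}e_1$ and $E=\R^d\times E_0$. They satisfy (a), with the bound $C$.

\emph{Oscillations.} On $[0,1]$, let $U=\sum_{m=1}^MU_m$ and $V=\sum_{m=1}^MV_m$, where
\[
U_m(t)=2^{-m/2}\big(\cos(2\pi2^mt)-1\big)\;,\qquad V_m(t)=2^{-m/2}\sin(2\pi2^mt)\;.
\]
Both $U$ and $V$ vanish at $0$ and $1$, their $\frac12$-H\"older norms are bounded independently of $M$, and $\int_0^1U\mrd V=\pi M$.
Moreover,
\[
\Big|\int_s^t(U_m-U_m(s))\mrd V_{m'}\Big|\le C2^{-|m-m'|/2}(t-s)\;.
\]
This is immediate for $m'\le m$, and follows from integration by parts for $m'>m$.
Hence the mixed iterated integrals of $U$ and $V$ over $[s,t]$, in either order, are at most $CM(t-s)$.
The two unmixed ones are half the square of an increment, so they are at most $C(t-s)$.
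Fix $M$ so large that $\sup_{z}|\psi(z)|_{\ell^1}\le\pi M\eps^2$.

\emph{Blocks.} A block of duration $\tau$ centred at $z\in\R^d$ is the closed path
\[
t\mapsto\tau^{1/2}\Big(\eps\,U(t/\tau)e_1\,,\ \frac{V(t/\tau)}{\pi M\eps}\,\psi(z)\Big)\in\R^d\times\R^{N_0}\;,\qquad0\le t\le\tau\;.
\]
Suppose that the centre is $z=\omega+z_0$ with $z_0$ deterministic. We claim that the block satisfies $[\,\cdot\,]\le C\eps$.
The increments and unmixed integrals are controlled by the choice of $M$.
The mixed integrals are bounded by $C|\psi(z)\cdot w|(t-s)$ with $w$ in the unit ball of $E_0$, so they are controlled by~\eqref{eq:grid}.

Now drive the equation in (c) by a block centred at $z$, starting from $x=z$. By Lemma~\ref{lem:functional}(b), the solution is $z+\varsigma e_1$, where in rescaled time
\[
\mrd\varsigma=\tau^{1/2}\Big(\eps\mrd U+\frac{g(\varsigma e_1)}{\pi M\eps}\mrd V\Big)\;,\qquad\varsigma(0)=0\;.
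\]
This equation does not involve $z$. Since $U$ and $V$ are closed and $\int_0^1V\mrd V=0$, expanding in $\tau^{1/2}$ gives the total displacement
\[
\Delta=\varsigma(1)=\frac{\tau\,\partial_1g(0)}{\pi M}\int_0^1U\mrd V+O(\tau^{3/2})=\tau+O(\tau^{3/2})\;.
\]
Fix $\tau$ so small that $\Delta\ge\frac45\tau$, with $1/(4\tau)$ an integer.

\emph{Loops.} For $\omega\in\Omega$, define a loop $\zeta^\omega$ on $[0,1]$ as follows.
\begin{itemize}
\item On $[0,\frac14]$ it rests at $0$.
\item On $[\frac14,\frac12]$ it moves linearly to $(\omega,0)$.
\item On $[\frac12,\frac34]$ its increments are those of $1/(4\tau)$ consecutive blocks, centred at $\omega+k\Delta e_1$ for $k=0,1,\dots$
\item On $[\frac34,1]$ it returns linearly to $0$.
\end{itemize}
By~\eqref{eq:concat}, $[\zeta^\omega]_{[0,1]}\le C\eps$.
A solution that starts from $0$ during $[0,\frac14]$ is at $\omega$ at time $\frac12$. By induction, it is at the centre of each block when that block begins.
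At time $\frac34$ its first coordinate is at least $\Delta/(4\tau)\ge\frac15$.

Let $L=2|\Omega|$. On $[0,L/2]$, let $\zeta$ run once through each loop $\zeta^\omega$, and extend it to an even $L$-periodic path. Then (c) holds.
On each unit interval with integer endpoints, $\zeta(\mathsf u+\cdot)$ is a uniformly chosen loop, run forwards or backwards with equal probability.
Time reversal only exchanges $v$ and $w$ in the iterated integrals. So (b) follows from~\eqref{eq:concat}.
\end{proof}

\subsection{The dynamical system}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
For $j\ge1$, let $N_j,c_{j,i},E_j,\zeta_j,L_j$ be given by Lemma~\ref{lem:control} with $\eps=2^{-j}$. Put $D_j=N_j\max_i\operatorname{Lip}(\zeta_j^i)$ and $p_0=2N_1$.

We choose parameters $A_0,n_1,A_2,n_2,A_4,\dots$ in this order.
Each $A_{2j}\in(0,1)$ is sufficiently small, and each $n_j$ is a sufficiently large multiple of $4p_{j-1}N_{j+1}$, in terms of the earlier choices. The requirements are given as they arise. We set
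\[
p_j=L_jn_j\;,\qquad A_{2j-1}=\delta_j=D_jn_j^{-1/2}\;.
\]
When $j$ is fixed we often omit it, writing $n=n_j$ and $p=p_{j-1}$. Constants in $O(\cdot)$ may then depend on $j$ and on everything chosen before $n_j$, but not on $n_j$.

\medskip\noindent
\emph{Step 1: encoding the controls by signs.}
Let $i_j:\Z\to\{1,\dots,N_j\}$ be $2N_j$-periodic, with values $1,\dots,N_j,N_j,\dots,1$ at $0,\dots,2N_j-1$. Then $i_j(k)$ depends only on $k\bmod p_{j-1}$, and $i_j(-1-k)=i_j(k)$.

The function $F^i(m)=\frac{nN}{Dp}\zeta^i(mp/n)$ on $\Z$ is even and $1$-Lipschitz, and it has the even period $Ln/p$.
Let $Z^i(m)$ be the integer in $(F^i(m)-1,F^i(m)+1]$ with the parity of $m$.
Then $Z^i$ is even and has the same period. Its increments are odd and less than $3$ in modulus, so they equal $\pm1$. Define
\[
s_j(k)=Z^{i_j(k)}\big(\floor{k/p}+1\big)-Z^{i_j(k)}\big(\floor{k/p}\big)\in\{\pm1\}\;.
\]
This sequence is $p_j$-periodic and satisfies $s_j(-1-k)=-s_j(k)$. Over one period, it sums to zero on each residue class modulo $p$.

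For $u:\Z/p\Z\to\R$, let $\bar u\in\R^N$ have as its $i$-th entry the average of $u$ over the $p/N$ residues with $i_j=i$. Telescoping on each residue class gives, uniformly in $k\le l$,
\begin{equation}\label{eq:encode}
\sum_{k\le m<l}\delta_js_j(m)u(m)=n^{1/2}\,\bar u\cdot\big(\zeta(l/n)-\zeta(k/n)\big)+O(n^{-1/2}|u|_\infty)\;.
\end{equation}

\medskip\noindent
\emph{Step 2: the fast system.}
Let $\Lambda=\varprojlim\Z/p_j\Z$ and $Ty=y+1$. This odometer is uniquely ergodic, with Haar measure $\mu$. We regard $p_j$-periodic sequences as functions on $\Lambda$.

Put $\pi_{2j}(y)=(y\bmod p_j)/p_j\in[0,1)$ and $\pi_{2j-1}=s_j$. Let $\MF_m$ be generated by $\pi_0,\dots,\pi_m$, and let $\MF_{-1}$ be trivial.
We identify $\Lambda$ with a Cantor subset of $\R$ through the map $\sum_{m\ge0}A_m^{1/\kappa}\pi_m$.
Each $\pi_m$ takes finitely many values, and those of $\pi_{2j-1}$ differ by $2$. So if the $A_m$ decrease fast enough, the map is injective and
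\begin{align}
|y-y'|^\kappa&\le3A_m&&\text{if $y,y'$ lie in the same atom of }\MF_{m-1}\;,\label{eq:upper}\\
|y-y'|^\kappa&\ge\delta_j&&\text{if $y,y'$ lie in different atoms of }\MF_{2j-1}\;.\label{eq:lower}
\end{align}

Let $v\in C^\kappa(\Lambda)$ have mean zero. Then $v=\sum_{m\ge0}v_m$ uniformly, where $v_m=\E[v\mid\MF_m]-\E[v\mid\MF_{m-1}]$.
By~\eqref{eq:upper}, $|v_m|\le3A_m|v|_{C^\kappa}$. Each $v_m$ has mean zero and period $p_{\lceil m/2\rceil}$.
Given $\MF_{2j-2}$, the sign $s_j$ is uniformly distributed. Hence
\[
v_{2j-1}=\delta_js_ju_j(v)\;,\qquad u_j(v):\Z/p_{j-1}\Z\to\R\;,\qquad|u_j(v)|_\infty\le3|v|_{C^\kappa}\;.
\]
Let $C_0^\kappa$ be the closed subspace of mean zero $v$ with $\overline{u_j(v)}\in E_j$ for all $j$. In case (I) it contains every mean zero function in $C^\kappa(\Lambda)$.

Define
\[
b=\sum_{j\ge1}f_j\;,\qquad f_j(x,y)=\delta_js_j(y)\,c_{j,i_j(y)}(x)\;.
\]
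By~\eqref{eq:lower}, $|f_j|_{C^{\alpha,\kappa}}\le C2^{-j}$, so the series converges in $C^{\alpha,\kappa}$.
The function $f_j(x)$ is a martingale difference of index $2j-1$. By Lemma~\ref{lem:control}(a), its components lie in $C_0^\kappa$, and so do those of $b(x)$.

\medskip\noindent
\emph{Step 3: moment bounds.}
Write $S_kv=\sum_{0\le i<k}v\circ T^i$ and $\BBS_k(v,w)=\sum_{0\le i<l<k}(v\circ T^i)(w\circ T^l)$.
We claim that, for $v,w$ in the unit ball of $C_0^\kappa$ and all $k\ge1$,
\begin{equation}\label{eq:moments}
\|S_kv_m\|_{2q}\le C2^{-m/2}k^{1/2}\;,\qquad\|\BBS_k(v_m,w_{m'})\|_q\le C2^{-\max\{m,m'\}}k\;.
\end{equation}
Summing over $m,m'$ and using stationarity then gives Assumption~\ref{ass:b}(i).

All Birkhoff sums of $v_m$ and $w_m$ are bounded by $3A_mp_{\lceil m/2\rceil}$. Hence, for $m'\le m$,
\[
|\BBS_k(v_m,w_{m'})|\,,\ |\BBS_k(v_{m'},w_m)|\le9A_mA_{m'}p_{\lceil m'/2\rceil}k\;,\qquad|S_kv_m|^2\le9A_m^2p_{\lceil m/2\rceil}k\;.
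\]
If $m'<m$, or if $m$ is even, then $p_{\lceil m'/2\rceil}$ is fixed before $A_m$. In these cases~\eqref{eq:moments} holds once $A_m$ is small enough.

It remains to consider $m=m'=2j-1$. Put $\hat v=\overline{u_j(v)}$ and $\hat w=\overline{u_j(w)}$. These lie in $E_j$ and have norm at most $3$.
Identify $y$ with its residue modulo $p_j$. By~\eqref{eq:encode},
\begin{align*}
S_kv_m(y)&=n^{1/2}\zeta_{\hat v}\big(\tfrac yn,\tfrac{y+k}n\big)+O(n^{-1/2})\;,\\
\BBS_k(v_m,w_m)(y)&=n\,\zeta_{\hat v,\hat w}\big(\tfrac yn,\tfrac{y+k}n\big)+O(k/n)\;.
\end{align*}
To see the second line, compare the piecewise linear interpolation of the Birkhoff sums with the path $t\mapsto n^{1/2}\hat v\cdot\zeta(t/n)$, and likewise for $w$.
All these paths have Lipschitz constant $O(n^{-1/2})$, and the increments of the two differences are uniformly $O(n^{-1/2})$.
So their iterated integrals over a time $k$ differ by $O(k/n)$. The diagonal terms of the interpolation also contribute $O(k/n)$.

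Under $\mu$ we have $y=\mathsf un+y_0$, where $\mathsf u$ is uniform on $\{0,\dots,L-1\}$ and independent of $y_0\in\{0,\dots,n-1\}$.
Conditioning on $y_0$ and applying Lemma~\ref{lem:control}(b) proves~\eqref{eq:moments} for $n_j$ large.

\medskip\noindent
\emph{Step 4: the invariance principle and the limiting coefficients.}
Suppose that $v,w$ have mean zero and a common period $P$. Then $S_Pv=S_Pw=0$, and therefore $\BBS_P(v,w)\circ T=\BBS_P(v,w)$.
So $\BBS_P(v,w)$ is constant, and $k^{-1}\BBS_k(v,w)\to P^{-1}\BBS_P(v,w)$ uniformly.

By~\eqref{eq:moments} and dominated convergence, it follows that for all $v,w\in C_0^\kappa$,
\[
k^{-1/2}S_kv\to0\ \text{ in }L^{2q}\;,\qquad k^{-1}\BBS_k(v,w)\to\mfB(v,w)\ \text{ in }L^q\;,
\]
where $\mfB$ is a bounded bilinear form. Together with the moment bounds, this gives Assumption~\ref{ass:b}(ii) with $\mfC=0$. Hence $\Sigma=0$.

Let $b^{\le j}=f_1+\dots+f_j$. Fix $x$ and $P=p_j$, and write $\beta_k=b^{\le j}(x,k)$ and $D\beta_k=Db^{\le j}(x,k)$.
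These sequences change sign under $k\mapsto P-1-k$. So the sum of $(D\beta_l)\beta_k$ over $0\le k<l<P$ equals the sum over $0\le l<k<P$.
As $\sum_k\beta_k=0$, we obtain
\begin{equation}\label{eq:nodrift}
2\sum_{0\le k<l<P}(D\beta_l)\beta_k=-\sum_{0\le k<P}(D\beta_k)\beta_k=-P\sum_{j'\le j}\frac{\delta_{j'}^2}{N_{j'}}\sum_i(Dc_{j',i})c_{j',i}(x)=0\;.
\end{equation}
Here we used the orthogonality of martingale differences and Lemma~\ref{lem:control}(a).
Since $b^{\le j}\to b$ in $C^{\alpha,\kappa}$ and $\mfB$ is bounded, $\tilde a=\Gamma=0$.

\medskip\noindent
\emph{Step 5: failure of convergence.}
Take $n=n_j$, and first run~\eqref{eq:FS} with $b^{\le j}$ in place of $b$, starting from $Y_0=y$.
The term $f_j$ and its derivatives in $x$ are $O(n^{-1/2})$. Expand over $p=p_{j-1}$ steps.
The first order contribution of $b^{\le j-1}$ vanishes because it has mean zero and period $p$.
Its second order contribution vanishes by~\eqref{eq:nodrift}, since $\BBS_p$ does not depend on the starting point. Therefore
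\[
X_{k+p}-X_k=n^{-1/2}\sum_{k\le l<k+p}f_j(X_k,y+l)+O(n^{-3/2})\;.
\]

Let $\zeta^{(n)}$ be the piecewise linear path in $\R^N$ that, during $[l/n,(l+1)/n]$, moves by $n^{-1/2}\delta_js_j(y+l)$ in coordinate $i_j(y+l)$.
It has Lipschitz constant $D_j$. By~\eqref{eq:encode}, its increments are within $O(n^{-1})$ of those of $\zeta(y/n+\cdot)$.
The linear interpolation $\bar x$ of the points $(kp/n,X_{kp})$ has Lipschitz constant $O(1)$, is within $O(n^{-1/2})$ of $x_n$, and satisfies
\[
\bar x(t)=\int_0^t\sum_ic_{j,i}(\bar x)\mrd\zeta^{(n),i}+O(n^{-1/2})\;,\qquad t\in[0,1]\;.
\]
Integrating by parts, we may replace $\zeta^{(n)}$ by $\zeta(y/n+\cdot)$.
By Gronwall's inequality, $x_n(t)$ is within $O(n^{-1/2})$ of $x(y/n+t)$, where $x$ solves the equation in Lemma~\ref{lem:control}(c) with $s=y/n$. We take $n_j$ so large that this error is less than $\frac1{60}$.

Finally, $|b-b^{\le j}|_\infty\le2A_{2j}$ if the $A_m$ decrease fast enough. Since $A_{2j}$ is chosen after $n_j$, we can take it so small that restoring $b$ changes the first $n_j$ iterates by less than $\frac1{60}$.
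The set of $y$ with $\mathsf u<L/2$ and $y_0<n/4$ has measure $\frac18$. On this set, Lemma~\ref{lem:control}(c) gives $\sup_t|x_{n_j}(t)|\ge\frac15-\frac1{30}=\frac16$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Sufficiency is Theorem~\ref{thm:main}(a), together with Remark~\ref{rem:compare}.
The spaces $C^{\alpha,\kappa}$ decrease as $\alpha$ increases. So Theorem~\ref{thm:counter} and Remark~\ref{rem:compare} show that $\alpha>1+d/q$ is necessary in general, and that $\alpha>1+d/\max\{q,2\}$ is necessary in the doubling case.

For $1<\alpha<2$ we use Peano's example. It suffices to take $d=1$, since further coordinates can be left at rest.
Let $T$ be the rotation of $\Z/4\Z$ with uniform measure, and let $C_n^\kappa$ consist of all mean zero functions. As in Step~4, Assumption~\ref{ass:b} holds for every $q$.
Take $a_n=0$, and let $b(x)$ have the successive values $1,f(x),-1,-f(x)$. Here $f\in C^\alpha$ is even, smooth away from $0$, and equal to $|x|^\alpha$ near $0$.

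Then $\tilde a=\frac14f'(1-f)$, which is odd and behaves like $\frac\alpha4x^{\alpha-1}$ as $x\downarrow0$.
So there is $c>0$ such that the solution of $\dot x=\tilde a(x)$ from any small $\xi>0$ exceeds $c$ at time $1$.
For each fixed small $\xi\ne0$, Taylor expansion over four steps shows that $x_n$ converges to the solution from $\xi$.
Now let $\xi_n\to0$ sufficiently slowly, with sign $(-1)^n$. Then $(-1)^nx_n(1)>c/2$ for all large $n$, so $x_n$ does not converge in law.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY81} H.~Araki and S.~Yamagami. An inequality for Hilbert--Schmidt norm. \emph{Comm. Math. Phys.} \textbf{81} (1981) 89--96.

\bibitem{Assouad} P.~Assouad. Plongements lipschitziens dans $\R^n$. \emph{Bull. Soc. Math. France} \textbf{111} (1983) 429--448.

\bibitem{BC17} I.~Bailleul and R.~Catellier. Rough flows and homogenization in stochastic turbulence. \emph{J. Differential Equations} \textbf{263} (2017) 4894--4928.

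\bibitem{CFKMZ} I.~Chevyrev, P.~K.~Friz, A.~Korepanov, I.~Melbourne and H.~Zhang. Deterministic homogenization under optimal moment assumptions for fast-slow systems. Part~2. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{58} (2022). arXiv:1903.10418.

\bibitem{DG24} K.~Dareiotis and M.~Gerencs\'er. Path-by-path regularisation through multiplicative noise in rough, Young, and ordinary differential equations. arXiv:2207.03476.

\bibitem{Davie} A.~M.~Davie. Differential equations driven by rough paths: an approach via discrete approximation. \emph{Appl. Math. Res. Express} (2008) abm009. arXiv:0710.0772.

\bibitem{FGP} F.~Flandoli, M.~Gubinelli and E.~Priola. Flow of diffeomorphisms for SDEs with unbounded H\"older continuous drift. \emph{Bull. Sci. Math.} \textbf{134} (2010) 405--422.

\bibitem{FV23} N.~Fleming-V\'azquez. Functional correlation bounds and deterministic homogenisation of fast-slow systems. arXiv:2307.11723.

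\bibitem{GM13} G.~A.~Gottwald and I.~Melbourne. Homogenization for deterministic maps and multiplicative noise. \emph{Proc. R. Soc. London A} \textbf{469} (2013) 20130201.

\bibitem{KM16} D.~Kelly and I.~Melbourne. Smooth approximation of stochastic differential equations. \emph{Ann. Probab.} \textbf{44} (2016) 479--520.

\bibitem{KM17} D.~Kelly and I.~Melbourne. Deterministic homogenization for fast-slow systems with chaotic noise. \emph{J. Funct. Anal.} \textbf{272} (2017) 4063--4102.

\bibitem{KKM22} A.~Korepanov, Z.~Kosloff and I.~Melbourne. Deterministic homogenization under optimal moment assumptions for fast-slow systems. Part~1. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{58} (2022). arXiv:2006.11422.

\bibitem{Krylov} N.~V.~Krylov. \emph{Lectures on elliptic and parabolic equations in H\"older spaces.} Grad. Stud. Math. \textbf{12}, Amer. Math. Soc., 1996.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri. \emph{Classical Banach spaces II: Function spaces.} Springer, 1979.

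\bibitem{LSV99} C.~Liverani, B.~Saussol and S.~Vaienti. A probabilistic approach to intermittency. \emph{Ergodic Theory Dynam. Systems} \textbf{19} (1999) 671--685.

\bibitem{MS11} I.~Melbourne and A.~M.~Stuart. A note on diffusion limits of chaotic skew product flows. \emph{Nonlinearity} \textbf{24} (2011) 1361--1367.

\bibitem{Meyer} Y.~Meyer. \emph{Wavelets and operators.} Cambridge Univ. Press, 1992.

\bibitem{Shaposhnikov} A.~V.~Shaposhnikov. Some remarks on Davie's uniqueness theorem. \emph{Proc. Edinb. Math. Soc.} \textbf{59} (2016) 1019--1035.

\bibitem{Stein} E.~M.~Stein. \emph{Singular integrals and differentiability properties of functions.} Princeton Univ. Press, 1970.

\bibitem{SL91} H.~J.~Sussmann and W.~Liu. Limits of highly oscillatory controls and the approximation of general paths by admissible trajectories. \emph{Proc. 30th IEEE Conf. Decision and Control} (1991) 437--442.

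\end{thebibliography}
\end{document}
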